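\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Mutual information on the fuzzy sphere\\ below the noncommutativity scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the ground-state mutual information of a massive free scalar field on the fuzzy sphere converges to that of the continuum theory on the commutative sphere. This agreement had previously been observed numerically. For two polar caps separated by an annulus of width $\delta$, with boundaries away from the poles, the relative difference between the two theories is at most $C(N\delta)^{-\alpha}$ for every $\alpha<1$, where $N$ is the matrix size. The same statement is false for $\alpha>1$. The bound is uniform in $\delta$, so the theories agree at all separations $\delta\gg 1/N$, including those far below the noncommutativity length $N^{-1/2}$. We obtain a corresponding estimate for unions of latitude bands.
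\end{abstract}

\section{Introduction}

Entanglement entropy offers a way to ask how local a quantum field theory is. In a local theory its leading divergence is proportional to the size of the entangling surface \cite{Srednicki}. Holographic calculations show that noncommutative gauge theories violate this law \cite{Fischler,KR}, and that their mutual information is modified as well \cite{KR}.

The free scalar on the fuzzy sphere allows these questions to be posed in a finite matrix model. Dou and Ydri \cite{DY} divided the $N\times N$ field matrix along its main anti-diagonal. Karczmarek and Sabella-Garnier \cite{KS} identified general anti-diagonals with circles of latitude, blurred over a distance $N^{-1/2}$, and found that the entropy of a polar cap violates the area law. Sabella-Garnier \cite{SG} then found numerically that the mutual information of two caps nevertheless matches the commutative result. Chen and Karczmarek \cite{CK} observed, also numerically, that the match survives a lowering of the UV cutoff. Other work has treated interactions and finite temperature \cite{OST,ST}.

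To our knowledge this agreement has not been derived, and neither its accuracy nor its range of validity has been determined. It does not follow simply from the convergence of correlation functions, because each cap contains of order $N^2$ oscillators whose entanglement is known to differ from the commutative one. There are rigorous results on entanglement measures in the continuum \cite{HS,Xu}, but the convergence of regulated scalar mutual information is usually checked numerically, as in \cite{CHMY,AHM}.

In this paper we prove the agreement for every positive mass and determine the optimal exponent in its error. The controlling parameter turns out to be the number of anti-diagonals between the regions, and the length $N^{-1/2}$ plays no role. The idea is to turn the matrix model into the continuum theory piece by piece. A replacement made away from the entangling surfaces has little effect, provided that it reflects few waves. The pieces next to the surfaces are dealt with by first moving the surfaces, which changes mutual information in a known direction.

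Section 2 writes both theories as families of one-dimensional chains. Section 3 states and proves the results, and section 4 discusses their meaning and limits. Two technical steps are left to the appendices.

\section{Actions and set-up}

Consider oscillators with $H=\frac12(p\cdot p+x\cdot Kx)$, and let $\Omega=K^{1/2}$. The ground-state correlators are $X=\frac12\Omega^{-1}$ and $P=\frac12\Omega$. Restrict them to a finite set of modes. Each eigenvalue $\nu^2$ of the product $XP$ then contributes
\begin{equation}
(\nu+\tfrac12)\ln(\nu+\tfrac12)-(\nu-\tfrac12)\ln(\nu-\tfrac12)
=\frac12\int_0^1du\,\ln\frac{4\nu^2-u^2}{1-u^2}
\end{equation}
to the entropy of those modes \cite{CH}. The equality follows by direct integration, and is a form of the resolvent representations used in \cite{CH,ACHP}. Since
\[
\det(4XP-u^2)=\det\begin{pmatrix}2X&u\\u&2P\end{pmatrix},
\]
the mutual information $I=S_A+S_B-S_{A\cup B}$ is an integral of classical Gaussian mutual informations.

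To express this without a basis, define a quadratic form on pairs $F=(f,g)$ by
\begin{equation}
Q_u(F)=\ip{f}{\Omega^{-1}f}+\ip{g}{\Omega g}+2u\ip fg\;\ge\;(1-u)\,Q_0(F),\qquad 0\le u<1 .
\label{Q}
\end{equation}
Let $\cH$ be the completed space of pairs. A \emph{test pair} in a region $Y$ has $f$ and $g$ in the form domain of $K$, with supports at positive distance from the complement of $Y$. Let $\cH_Y$ be the closure of these pairs and $\Pi_Y$ the $Q_u$-orthogonal projection onto it. Then
\begin{equation}
I=\int_0^1du\,\mathcal I_u,\qquad
\mathcal I_u=-\tfrac12\ln\det(1-\Pi_B\Pi_A\Pi_B)=\tfrac12\ln\det\big(Q_B/Q_{B|A}\big).
\label{I}
\end{equation}
Here $Q_B$ is the restriction of $Q_u$ to $\cH_B$, and
\[
Q_{B|A}(F)=\inf_{F'\in\cH_A}Q_u(F+F'),\qquad F\in\cH_B .
\]
The symbol $\det(Q/Q')$ denotes the product of the eigenvalues of $Q$ relative to $Q'$. In infinite dimensions we set $\mathcal I_u=\infty$ unless $\Pi_A\Pi_B$ is Hilbert--Schmidt with norm less than one. By the min--max principle, $\mathcal I_u$ cannot decrease when $A$ or $B$ is enlarged.

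Both of our theories reduce to strings of the kind studied by Kac and Krein \cite{KK}, which we call \emph{chains}. A chain is an interval with a stiffness $p>0$, a mass measure $\rho$ and a potential $U$. Its energy at spectral parameter $s\ge0$ is
\begin{equation}
\cE_s(f)=\int p\,f'^2\,d\xi+\int(U+s)f^2\,d\rho .
\end{equation}
The operator $K$ on $L^2(\rho)$ is defined by $\cE_0$, with $f$ interpolated at least energy across massless intervals. Chains can be joined end to end. We use (\ref{I}) to define mutual information on any chain, or on a disjoint union of chains.

\subsection{Commutative sphere}

On the unit sphere $K=-\nabla^2+\mu^2$, with $\mu>0$. We define $I(A,B)$ without a regulator. Choose finite-dimensional spaces of smooth functions supported in $A$ and in $B$, and smear the field and its momentum with them. Then $I(A,B)$ is the supremum of the mutual informations of such finite sets of modes. By the martingale property of relative entropy this is the usual algebraic definition \cite{Araki77,HS}. Monotone convergence shows that it is given by (\ref{I}).

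For rotationally symmetric regions, $Q_u$, $\cH_A$ and $\cH_B$ all decompose into azimuthal Fourier modes, so $I=\sum_{m\in\mathbb Z}I_m$. In the coordinate $\xi=\sin^2(\theta/2)\in(0,1)$, sector $m$ is the \emph{continuum chain}
\begin{equation}
p=\xi(1-\xi),\qquad d\rho=d\xi,\qquad U=\frac{m^2}{4\xi(1-\xi)}+\mu^2 .
\label{cont}
\end{equation}

\subsection{Fuzzy sphere}

The field is now a Hermitian $N\times N$ matrix, with
\begin{equation}
H=\frac{2\pi}{N}\,\mathrm{Tr}\big(\dot\Phi^2-[L_a,\Phi]^2+\mu^2\Phi^2\big),
\end{equation}
where the $L_a$ generate the $N$-dimensional irreducible representation of $SU(2)$ and $L_3$ is diagonal. The prefactor can be removed by rescaling $\Phi$, which does not affect entropies.

The diagonals of $\Phi$ decouple \cite{DY}. Put $c_i=\sqrt{i(N-i)}$. On the entries $\Phi_{i,i+m}$, with $m\ge0$ and $1\le i\le N-m$, the operator $[L_a,[L_a,\cdot\,]]$ is tridiagonal. Its diagonal and off-diagonal elements are
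\begin{equation}
\tfrac12\big(c_{i-1}^2+c_i^2+c_{i+m-1}^2+c_{i+m}^2\big)+m^2
\qquad\text{and}\qquad -c_ic_{i+m}.
\label{jacobi}
\end{equation}
We label the real and imaginary parts of these entries by $m$ and $-m$. The fuzzy mutual information is then $I^N=\sum_{|m|<N}I^N_m$.

Let $h=1/N$. The entry $\Phi_{i,i+m}$ lies on anti-diagonal number $k=2i+m-1$, and we represent it by a point mass $h$ at $\xi=kh/2$. By (\ref{jacobi}), sector $\pm m$ is the \emph{lattice chain} with
\begin{equation}
p=h^2c_ic_{i+m},\qquad
U=\mu^2+m^2+\tfrac12(c_{i+m}-c_i)^2+\tfrac12(c_{i+m-1}-c_{i-1})^2
\label{lat}
\end{equation}
on the edge $(i,i+1)$ and at the site $i$, respectively. Away from the poles, and for small $mh$,
\[
c_{i+m}-c_i=m\Big[\frac{1-2\xi}{2\sqrt{\xi(1-\xi)}}+O(h+m^2h^2)\Big].
\]
Hence (\ref{lat}) agrees there with (\ref{cont}) up to a relative error $O(h+m^2h^2)$. Throughout the paper we write
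\begin{equation}
\lambda=\sqrt{m^2+\mu^2},\qquad E=\sqrt{\lambda^2+s}.
\end{equation}
For every $m$, both chains satisfy $p\le\frac14$ and $U\ge\lambda^2$ everywhere.

\section{Results}

\subsection{Mutual information}

Cut the matrix after the anti-diagonals $k_1<\dots<k_q$, where $q\ge2$. Assign each of the $q+1$ resulting zones to $A$, to $B$ or to a dividing region $D$, in such a way that every cut has $D$ on exactly one side. Divide the commutative sphere in the same way, at any latitudes that satisfy
\begin{equation}
\Big|\xi_i-\frac{k_i}{2N}\Big|\le\frac1N .
\label{adm}
\end{equation}
This includes the rule $\cos\theta=1-k/(N-\frac12)$ of \cite{KS,SG}. Let
\[
n=\min_i\,(k_{i+1}-k_i)\le 2N .
\]

\begin{theorem}
Fix $\mu>0$, $0<\xi_0<\frac12$, $q\ge2$ and $0<\alpha<1$. There are constants $C$ and $n_0$, depending only on these parameters, with the following property. For every $N$ and every configuration as above with $n\ge n_0$ and $\xi_1,\dots,\xi_q\in[\xi_0,1-\xi_0]$, the continuum mutual information is finite and
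\begin{equation}
|I^N(A,B)-I(A,B)|\le C\,\frac Nn\,n^{-\alpha}.
\label{main}
\end{equation}
\end{theorem}

\begin{corollary}
Let $A$ and $B$ be opposite polar caps separated by an annulus of angular width $\delta$. Under the same assumptions,
\begin{equation}
\Big|\frac{I^N(A,B)}{I(A,B)}-1\Big|\le C\,(N\delta)^{-\alpha}.
\label{caps}
\end{equation}
In particular the ratio tends to one whenever $N\delta\to\infty$. The same statement is false for every $\alpha>1$.
\end{corollary}

In the proofs, $c$ and $C$ denote positive constants that depend only on the fixed parameters, and $n$ is always large. Two positive forms \emph{agree within} $1+\kappa$ if each is at most $1+\kappa$ times the other.

The \emph{boundary form} of a piece of chain is its least energy, as a function of the values of $f$ at its ends. When only one end value is prescribed, the boundary form is $af^2$, and we call $a$ the \emph{Weyl function}. It equals $pf'/f$ for the minimizer, with the derivative taken outward at that end. For a whole chain, let $\Gamma(s)^{-1}$ be the matrix of the least energy as a function of the values at the cuts. Suppose two chains are divided into corresponding pieces, with the cuts among the division points. If all the boundary forms agree within $1+\kappa$, then so do the two matrices $\Gamma$.

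\subsection{Changing a chain away from the cuts}

We first show that $\Gamma$ controls changes in mutual information. Set
\[
s_{-1}=0,\qquad s_j=\omega_j^2=2^j\lambda^2\quad(j\ge0).
\]
On $[s_{j-1},s_j]$ we have $E\ge\omega_j/\sqrt2$. Call a chain \emph{regular} if, within a fixed distance of each cut, $c\le p\le C$ and an interval of length $x$ has mass between $cx-Ch$ and $Cx+Ch$.

\begin{lemma}\label{surgery}
Let two chains with $U\ge\lambda^2$ differ only inside one of the regions $A$, $B$, $D$. Assume that each cut is either the midpoint of a common lattice edge or an interior point of a common continuum piece. Suppose that $\Gamma(s)$ and $\Gamma'(s)$ agree within $1+\kappa_j$ for $s\in[s_{j-1},s_j]$. Then, for $0<\gamma<1$, each of the two mutual informations is at most the other plus
\begin{equation}
C_\gamma\sum_{j\ge0}(\kappa_jZ_j)^\gamma ,
\label{cost}
\end{equation}
where $Z_j=2^{j/2}$. If both chains are regular, we may take $Z_j=(1+j)(1+h\omega_j)$.
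\end{lemma}

\begin{proof}
We may assume that (\ref{cost}) is finite. Let $Y$ be the complement of the region where the chains differ.

\emph{Step 1: the difference of the forms $Q_u$.}
The resolvent $G(s)=(K+s)^{-1}$ splits as
\[
G=G^{\rm Dir}+\mathsf H\,\Gamma\,\mathsf H^* .
\]
Here $G^{\rm Dir}$ has Dirichlet conditions at the cuts, and $\mathsf H$ extends values at the cuts with least energy. On $Y$, both $G^{\rm Dir}$ and $\mathsf H$ are the same for the two chains.

For a vector $e$ indexed by the cuts, let $v_s^e=\mathsf H\Gamma e$ be the response to point sources of strengths $e$. It satisfies
\begin{equation}
\cE_s(v_s^e)=e\cdot\Gamma(s)e,\qquad v_t^e=(K+s)G(t)\,v_s^e .
\label{res}
\end{equation}
Let $s\in[s_{j-1},s_j]$, and let $e$ run over a basis orthonormal for $\Gamma(s_j)$. Then $\sum_e ee^T=\Gamma(s_j)^{-1}\ge\Gamma(s)^{-1}$. Put $W_j=2(s_j-s_{j-1})G(s_j)$, which has norm at most one. For $f$ supported in $Y$ we get
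\begin{equation}
|\ip f{(G'(s)-G(s))f}|\le\kappa_j\sum_e\ip{v_s^e}f^2
\le2\kappa_j\sum_e\sum_{l\ge0}2^{-l}\ip{W_j^l\,v^e_{s_j}}f^2 .
\label{dG}
\end{equation}
The last step uses $v^e_s=\sum_l(s_j-s)^lG(s_j)^lv^e_{s_j}$ and the Cauchy--Schwarz inequality.

Now use
\[
\Omega^{-1}=\frac2\pi\int_0^\infty G(\omega^2)\,d\omega,\qquad
\Omega=\frac2\pi\int_0^\infty\big(1-\omega^2G(\omega^2)\big)\,d\omega .
\]
The term $2u\ip fg$ in (\ref{Q}) is common to both chains. On test pairs in $Y$, (\ref{dG}) therefore gives
\begin{equation}
|Q_u'(F)-Q_u(F)|\le C\sum_{j,e,l}\kappa_j2^{-l}
\Big(\omega_j\ip{W_j^lv^e_{s_j}}f^2+\omega_j^3\ip{W_j^lv^e_{s_j}}g^2\Big).
\label{dQ}
\end{equation}

\emph{Step 2: the size of each term.}
Write $v=v^e_{s_j}$. By (\ref{res}), $\|\Omega v\|^2+s_j\|v\|^2\le1$. Hence
\[
\omega_j\|\Omega^{1/2}v\|^2\le\tfrac12,\qquad
\omega_j^3\|\Omega^{-1/2}v\|^2\le\omega_j/\lambda=2^{j/2}.
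\]
For a regular chain the second bound can be improved. We claim that
\begin{equation}
\Gamma(s_i)\le C\,\frac{\omega_j}{\omega_i}\,(1+h\omega_j)\,\Gamma(s_j),\qquad 0\le i\le j .
\label{scale}
\end{equation}
If $h\omega_i>1$, this follows from $\cE_{s_j}\le(s_j/s_i)\cE_{s_i}$. Otherwise, averaging over an interval whose length and mass are of order $1/\omega_i$ gives $\sup f^2\le C\cE_{s_i}(f)/\omega_i$ near the cuts. Take a cutoff $\chi$ equal to one at the cuts, supported within $c/\omega_j$ of them, with $|\chi'|\le C\omega_j$. Then
\[
\cE_{s_j}(\chi f)\le2\cE_{s_i}(f)+C\omega_j^2(\omega_j^{-1}+h)\sup f^2 ,
\]
which proves (\ref{scale}).

For $i<j$, let $P_i$ be the spectral projection of $K$ on $[s_i,s_{i+1})$. By (\ref{res}) and (\ref{scale}),
\[
\|\Omega^{-1/2}P_iv\|^2\le\frac1{\omega_i}\Big(\frac{3s_i}{s_j}\Big)^2\frac{e\cdot\Gamma(s_i)e}{s_i}
\le\frac{C(1+h\omega_j)}{\omega_j^3}.
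\]
The spectral range $K\ge s_j$ contributes at most $\omega_j^{-3}$. Thus $\omega_j^3\|\Omega^{-1/2}v\|^2\le CZ_j$ in both cases of the lemma.

Since $W_j$ commutes with $\Omega$, the right side of (\ref{dQ}) is a sum of squares of linear functionals. Their squared norms with respect to $Q_0$ are at most
\[
\tau_{jl}=C\kappa_jZ_j2^{-l},
\]
and there are at most $2q$ of them for each $(j,l)$. The same holds with the chains exchanged. So $Q_u$ and $Q_u'$ define the same space $\cH_Y$, on which they are equivalent and differ by a trace-class form.

\emph{Step 3: determinants.}
For two such forms, let $d(Q,Q')$ be the sum of the absolute values of the logarithms of their relative eigenvalues. It bounds $|\ln\det(Q/Q')|$. It is unchanged on passing to the dual forms. By min--max it does not increase under restriction to a subspace, and hence it does not increase on passing to a quotient either.

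We bound the positive logarithms using (\ref{Q}), (\ref{dQ}) and Hadamard's determinant inequality. The negative ones are bounded in the same way after exchanging the chains. On $\cH_Y$ this gives
\begin{equation}
d(Q_u,Q_u')\le4q\sum_{j,l}\ln\Big(1+\frac{\tau_{jl}}{1-u}\Big)
\le\frac{4q}{\gamma(1-u)^\gamma}\sum_{j,l}\tau_{jl}^\gamma .
\label{d}
\end{equation}

Since $\mathcal I_u$ is symmetric in $A$ and $B$, we may assume that the chains differ in $D$ or in $A$. In both cases $Q_B$ is a restriction of $Q_u|_{\cH_Y}$. If they differ in $D$, then $Q_{B|A}$ is the pullback to $\cH_B$ of the quotient form on $\cH_Y/\cH_A$. If they differ in $A$, appendix \ref{dual} shows that
\begin{equation}
Q_{B|A}(F)=\sup_{F'\in\cH_Y}\Big[2\sigma(F,F')-\frac{Q_u(F')}{1-u^2}\Big],
\qquad\sigma(F,F')=\ip f{g'}-\ip g{f'} .
\label{haag}
\end{equation}
In that case $Q_{B|A}$ is a multiple of the pullback of the dual form of $Q_u|_{\cH_Y}$.

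In either case the map used in the pullback is the same for both chains. It is bounded below if $\mathcal I_u$ is finite for one of them. Then $d(Q_B,Q'_B)$ and $d(Q_{B|A},Q'_{B|A})$ are both bounded by (\ref{d}), and by (\ref{I}) so is $|\mathcal I_u-\mathcal I_u'|$. Integrating over $u$ gives (\ref{cost}).
\end{proof}

At high frequency, $\Gamma$ depends only on the immediate neighbourhood of the cuts. For a stretch of chain that starts at a cut, let $a^{\rm Dir}$ and $a^{\rm Neu}$ be its Weyl functions with the far end fixed at zero and left free, respectively.

\begin{lemma}\label{damp}
Suppose $U\ge\lambda^2$, and the stretch contains either $r\ge2$ consecutive lattice sites or a continuum interval of length $rh/2$. Then
\[
(1-t)\,a^{\rm Dir}\le a^{\rm Neu}\le a^{\rm Dir},\qquad t=2(1+hE)^{-r}.
\]
\end{lemma}

\begin{proof}
By the maximum principle the boundary form is $g(f_1-f_2)^2+g_1f_1^2+g_2f_2^2$ with nonnegative coefficients, where $f_1$ is the value at the cut. Thus $a^{\rm Dir}=g+g_1$ and $a^{\rm Neu}=a^{\rm Dir}-gf_2$, where $f_2$ is the far-end value of the free minimizer with $f_1=1$. It suffices to show that $f_2\le t$.

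Read from the free end, this minimizer is positive and increasing, and $d(pf')\ge E^2f\,d\rho$. On the continuum interval $p\le\frac14$, so $f$ grows there by at least the factor $\cosh(rhE)$. On the lattice sites we have $f_{i+1}-f_i\ge4h^2E^2\sum_{l\le i}f_l$. By induction the growth factor is at least $\cosh\big(2(r-1)\operatorname{arsinh}hE\big)$. Both factors are at least $\frac12(1+hE)^r$.
\end{proof}

Take disjoint stretches of this kind on both sides of every cut. Then $\Gamma^{-1}$ lies between the two diagonal matrices formed from their values of $a^{\rm Neu}$ and $a^{\rm Dir}$. A stretch that reaches an end of the chain enters both matrices with its exact Weyl function. So if two chains share these stretches and $t\le\frac12$, their matrices $\Gamma$ agree within $1+2t$.

From now on let $b=\ln^2n$. We will use the estimate
\begin{equation}
t\le Cn^{-10}(rhE)^{-3}\qquad\text{if }r\ge b\text{ and }rhE\ge cb .
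\label{t}
\end{equation}
Indeed, one factor $(1+hE)^{-r/2}$ is at most $e^{-c'b}$ for some $c'>0$, and the other is at most $(1+rhE/6)^{-3}$.

\subsection{Joining the lattice to the continuum}

Fix an integer $J\ge1$ and set
\[
r=\lceil n^{1/(J+1)}\rceil,\qquad n'=\lfloor\xi_0n/20\rfloor .
\]
In this subsection $|m|\le bN/n$.

Divide the lattice chain at edge midpoints into two \emph{polar pieces} and a row of \emph{cells} with one site each. The polar pieces end within $h$ of $\xi_0/2$ and $1-\xi_0/2$. The lattice cuts are cell boundaries within $O(h)$ of the $\xi_i$.

We transfer this division to the continuum chain by a piecewise linear map $T$. It is the identity on the polar pieces, and it sends to each $\xi_i$ a cell boundary, chosen later, within $3r$ cells of the corresponding lattice cut. Then $T(\xi)=\xi+O(rh)$ and $T'=1+O(r/n)$.

For a given cell, let $p_*$ and $U_*$ be the values of (\ref{cont}) at its site, and put
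\[
w=U_*+s,\qquad z=\tfrac h2\sqrt{w/p_*}\,.
\]
The quantity $z$ is comparable to $hE$. To \emph{freeze} a cell of either type is to give it length $h$ and constant coefficients $p_*$, $U_*$. This changes its boundary form by a factor $1+O(r/n)$, uniformly in $s$. A frozen cell with end values $f_+\pm f_-$ has boundary form
\[
2y\big[\tanh(\beta/2)f_+^2+\coth(\beta/2)f_-^2\big],
\]
where direct minimization gives
\begin{equation}
y^{\rm cont}=\sqrt{p_*w},\quad\beta^{\rm cont}=2z,\qquad
y^{\rm lat}=\frac{\sqrt{p_*w}}{\sqrt{1+z^2}},\quad\beta^{\rm lat}=2\operatorname{arsinh}z .
\label{image}
\end{equation}

A direct junction of the two types has a mismatch in $y$ of order $z^2$, which is too large for our purpose. We remove it with a matching section. This idea comes from electrical filter theory \cite{Zobel}, and related high-order approximations of Weyl functions are used for finite-difference grids \cite{DM}. Our section has length $\ell h$ and
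\[
p=p_*e^\psi,\qquad d\rho=e^\psi d\xi,\qquad U=U_* ,
\]
where $\psi$ is a smooth function of the rescaled position $x\in[0,1]$ that vanishes near both ends.

\begin{lemma}\label{match}
There are $\psi$, $\ell$ and an integer $R$, depending only on $J$, with the following properties.
\begin{enumerate}
\item The section has the same mass $Rh$ and resistance $\int d\xi/p=Rh/p_*$ as $R$ frozen cells.
\item If a piece with Weyl function $y^{\rm lat}$ is attached at $x=0$, the Weyl function at $x=1$ is $y^{\rm cont}(1+O(z^J))$ as $z\to0$. If $y^{\rm cont}$ is attached at $x=1$, the Weyl function at $x=0$ is $y^{\rm lat}(1+O(z^J))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta=2\ell z$ and write $pf'/f=\sqrt{p_*w}\,e^{\psi+2\chi}$. With $y^{\rm lat}$ attached at $x=0$, the Riccati equation becomes
\[
\frac{d\chi}{dx}=-\zeta\sinh2\chi-\frac12\frac{d\psi}{dx},\qquad
\chi(0)=-\frac14\ln\Big(1+\frac{\zeta^2}{4\ell^2}\Big).
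\]
The value $\chi(1)$ is analytic in $\zeta$ near zero and vanishes at $\zeta=0$. It vanishes identically when $\psi=0$ and $\ell^{-2}=0$. Its linearization in $\psi$ at that point is
\[
\zeta\int_0^1\psi(x)\,e^{-2\zeta(1-x)}\,dx .
\]
The Taylor coefficients of orders $1,\dots,J$ of this expression are nonzero multiples of the moments $\int\psi\,(1-x)^l\,dx$, $0\le l<J$. Restrict $\psi$ to a $J$-dimensional space on which these moments are independent. For all large $\ell$, the implicit function theorem gives a small $\psi_\ell$, continuous in $\ell$, with $\chi(1)=O(\zeta^{J+1})$.

The exact coefficient of $\zeta$ in $\chi(1)$ is $\int\sinh\psi\,dx$. Hence $\int e^{\psi_\ell}dx=\int e^{-\psi_\ell}dx$. By continuity we can choose $\ell$ so that $R=\ell\int e^{\psi_\ell}dx$ is an integer. This proves the first property and the first half of the second.

The equation for $f$ depends only on $\zeta^2$, so it also has a solution with
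\[
-pf'/f=\sqrt{p_*w}\,e^{\psi+2\chi(x;-\zeta)} .
\]
This is a Weyl function for the opposite direction. It equals $y^{\rm cont}(1+O(z^{J+1}))$ at $x=1$ and $y^{\rm lat}$ at $x=0$. Changing an attached Weyl function by some factor changes the least energy by at most that factor, and the second half follows.
\end{proof}

A \emph{hybrid} is a chain built from lattice or continuum versions of the cells and polar pieces. At each change of type, $R$ cells are replaced by a suitably oriented matching section, using $p_*$ and $U_*$ from one of those cells. We allow at most $2q$ sections, each within $4r$ cells of a cut. The cuts are cell boundaries within $3r$ cells of the lattice cuts. Hybrids are regular and satisfy $U\ge\lambda^2$.

\begin{lemma}\label{hybrid}
Let two hybrids have the same cuts. Suppose that at each cut the $r$ cells on either side are all of one type, the same in both hybrids. Then for all $s\ge0$ their matrices $\Gamma$ agree within $1+\eta$, where
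\[
\eta=Cb^Jn^{-J/(J+1)} .
\]
For $E\ge bN/r$ they agree within $1+Cn^{-10}(rhE)^{-3}$.
\end{lemma}

\begin{proof}
The last statement follows from lemma \ref{damp} and (\ref{t}). Two ranges of $E$ remain.

\emph{The range $E\le bN/n$.}
Consider a piece with resistance $\mathcal R=\int d\xi/p$ and weight $\mathcal W=\int(U+s)\,d\rho$, where $\mathcal{RW}$ is small. On this piece $|f-f_1|^2\le\mathcal R\int pf'^2$. Its boundary form is therefore
\begin{equation}
\big[(f_1-f_2)^2/\mathcal R+\mathcal Wf_1^2\big]\big(1+O(\sqrt{\mathcal{RW}})\big).
\label{lumped}
\end{equation}
For a cell or a matching section, $\mathcal{RW}=O(h^2E^2)$. By the first property in lemma \ref{match}, each such piece agrees with the continuum cells it replaces within $1+O(r/n+hE)$. Appendix \ref{poles} shows that the two versions of a polar piece agree within $1+O(hE+h\ln^6N)$. Since $hE\le b/n$ and $n\le2N$, both hybrids agree with the continuum chain within $1+O(\eta)$.

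\emph{The range $bN/n\le E\le bN/r$.}
Take the stretches of $n'$ cells on both sides of every cut. The far half of each consists of cells of one type, so lemma \ref{damp} and (\ref{t}) apply. Up to a factor $1+O(n^{-10})$, the matrix $\Gamma^{-1}$ is diagonal and is determined by the Weyl functions of these stretches, whatever is attached at their far ends. Freeze all cells, at a cost $O(r/n)$.

Number the cells of a stretch from its far end. Let $a_i$ be the Weyl function on entering cell $i$, and put $x_i=\frac12\ln(a_i/y_i)$. We may start with $x_1=0$. A frozen cell multiplies $(a-y)/(a+y)$ by $e^{-2\beta}$, so
\begin{equation}
x_{i+1}=\mathcal F(\beta_i,x_i)-\tfrac12\ln\frac{y_{i+1}}{y_i},\qquad
\mathcal F(\beta,x)=\operatorname{artanh}\big(e^{-2\beta}\tanh x\big).
\end{equation}
Here $0<\partial_x\mathcal F\le e^{-2\beta}$ and $|\partial_\beta\mathcal F|\le|\sinh2x|$. Also $\beta_i\ge chE$ and $\ln(y_{i+1}/y_i)=O(h)$.

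Let $\bar x_i$ be the sequence obtained when all cells are of continuum type. These bounds give $|\bar x_i|\le C/E$ and $\bar x_{i+1}-\bar x_i=O(h)$. By (\ref{image}), the two types differ by $O(z^3)$ in $\beta_i$ and by $O(hz^2)$ in $\ln(y_{i+1}/y_i)$. Along a run of cells of either type we thus have
\[
|x_{i+1}-\bar x_{i+1}|\le e^{-chE}|x_i-\bar x_i|+Ch^3E^2 .
\]
These errors add up to at most $Ch^2E\le Ch$.

A matching section acts on Weyl functions by
\[
a\mapsto\frac{M_{21}+M_{22}a}{M_{11}+M_{12}a}.
\]
Its transfer matrix $M$ has positive entries and determinant one. Moreover $M_{11},M_{22}=1+O(z^2)$, $M_{12}=O(h)$ and $M_{21}=O(hE^2)$. The induced map on $x$ therefore has derivative in $(0,1]$, and this derivative is $1-O(z)$ for $|x|\le1$. By lemma \ref{match} the map sends $0$ to $O(z^J)$. Since $z|\bar x_i|=O(h)$, crossing a section increases $|x-\bar x|$ by at most $C(z^J+h)$.

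Consequently $x-\bar x=O(z^J+h)$ at the cut, for both hybrids. The value of $y$ there is also the same for both. The total relative error is $O\big(r/n+(b/r)^J\big)=O(\eta)$.
\end{proof}

\subsection{Proof of the theorem}

Choose $J$ and $\gamma\in(\frac12,1)$ so that $\gamma J/(J+1)>\alpha$.

\paragraph{Sectors with $|m|\le bN/n$.}
Let $\Lambda_m=\ln n+|\ln(n\lambda/N)|$. Consider two hybrids as in lemma \ref{hybrid} that differ in only one of $A$, $B$, $D$, and apply lemma \ref{surgery}.

There are at most $C\Lambda_m$ indices $j$ with $\omega_j\le2bN/r$. For these, $\kappa_j\le\eta$ and $Z_j\le C\Lambda_m$. For the remaining indices,
\[
\kappa_jZ_j\le Cn^{-10}(1+j)(rh\omega_j)^{-2}.
\]
The cost (\ref{cost}) is therefore at most $C\eta^\gamma\Lambda_m^2$.

Now start from the lattice chain with its own cuts, and proceed in three steps.
\begin{enumerate}
\item Keep the $r$ cells on each side of every cut. Replace the next $R$ cells on each side by a matching section, and everything else by its continuum version. Doing this in $A$, $B$ and $D$ in turn takes three applications of the estimate above.
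\item Move every cut $2r+R$ cells into $D$. This enlarges $A$ and $B$, so the mutual information does not decrease.
\item Each cut now has $r$ continuum cells on both sides. The remaining lattice cells and matching sections lie in $A$ and $B$. Replace them by continuum cells, which takes two more applications.
\end{enumerate}
Choose $T$ to send the moved cuts to the $\xi_i$. The final chain is then the continuum chain with the prescribed regions, and we obtain $I^N_m\le I_m+C\eta^\gamma\Lambda_m^2$.

For the opposite inequality, exchange the two types in these steps. This time $T$ sends to the $\xi_i$ the cell boundaries that lie $2r+R$ cells from the lattice cuts, on the side away from $D$. The steps then lead from the continuum problem to the lattice problem. Hence $I_m$ is finite and
\begin{equation}
|I^N_m-I_m|\le C\eta^\gamma\Lambda_m^2 .
\end{equation}
Since $\ln^2x$ is integrable at zero, $\sum_{|m|\le bN/n}\Lambda_m^2\le Cb^2N/n$. These sectors contribute at most
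\[
Cb^2\eta^\gamma\,\frac Nn\le C\,\frac Nn\,n^{-\alpha}.
\]

\paragraph{Sectors with $|m|>bN/n$.}
We show that these are negligible in each theory separately. A lattice sector with no site in $A$, or none in $B$, contributes zero. In any other lattice sector we keep only the cuts that have sites on both sides.

Sever the chain in the middle of each zone of $D$ that lies between two cuts. On the lattice this means deleting an edge, and in the continuum it means allowing $f$ to jump. No component of the severed chain meets both $A$ and $B$, so its mutual information vanishes.

The original and severed chains coincide for a distance $n'h$ on both sides of every cut, or up to the end of the chain. Lemma \ref{damp} and (\ref{t}) give $\kappa_j\le Cn^{-10}(nh\omega_j)^{-3}$. Lemma \ref{surgery} with $Z_j=2^{j/2}$ then gives
\begin{equation}
I_m,\ I^N_m\le Cn^{-10\gamma}\big(n|m|/N\big)^{-3\gamma}.
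\label{tail}
\end{equation}
Since $\gamma>\frac12$, the sum over these sectors is at most $Cn^{-5}N/n$. This completes the proof of (\ref{main}). \qed

\subsection{Proof of the corollary}

For two caps, $\Delta=\xi_2-\xi_1$ is comparable to both $\delta$ and $n/N$. So (\ref{caps}) follows from (\ref{main}) once we show that
\begin{equation}
I(A,B)\ge c/\Delta .
\label{lower}
\end{equation}

Let $\Delta$ be small, and take $1/(2\Delta)\le|m|\le1/\Delta$ and $s\le\Delta^{-2}$. Trial functions of width $\Delta$ show that the left and right Weyl functions $a_\pm$, at any point near the gap, are at most $C/\Delta$. The kernel of $G(s)$ is positive, with $G(\xi,\xi)=1/(a_++a_-)$. Off the diagonal its logarithmic derivative has modulus $a_\pm/p$. Hence $G(\xi,\xi')\ge c\Delta$ when both points are within $\Delta$ of the gap.

Choose smooth functions $0\le f_A,f_B\le1$ with integrals at least $\Delta/2$, supported in $A$ and $B$ within $\Delta$ of the gap. Integrating $G(\omega^2)$ over $\omega\le1/\Delta$ gives
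\[
\ip{f_A}{\Omega^{-1}f_B}\ge c\Delta^2 .
\]
On the other hand, $\ip f{\Omega^{-1}f}\le\Delta/|m|\le2\Delta^2$ for $f=f_A$ and for $f=f_B$. The pairs $(f_A,0)$ and $(f_B,0)$ therefore show that $\|\Pi_A\Pi_B\|\ge c$ for every $u$. By (\ref{I}), $I_m\ge c$, and summing over $m$ gives (\ref{lower}).

When $\Delta$ is not small, we compare with the smallest allowed caps, $\xi<\xi_0$ and $\xi>1-\xi_0$. Their mutual information is positive because the kernel of $G$ is positive, and monotonicity gives (\ref{lower}).

Finally, suppose that (\ref{caps}) held with some $\alpha>1$. Fix $\xi_1$ and an interval $[\xi',\xi'']$ of values of $\xi_2$, with $\xi'>\xi_1$. By (\ref{adm}), two values of $\xi_2$ at distance at most $h/2$ correspond to a common $k_2$. Their mutual informations would thus differ by $O(N^{-\alpha})$. Crossing the interval in $O(N)$ steps and letting $N\to\infty$, we would find the same finite value of $I$ at $\xi'$ and at $\xi''$. As $\xi'\to\xi_1$ this contradicts (\ref{lower}). \qed

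\section{Discussion and Outlook}

We have shown that the agreement found numerically in \cite{SG} is exact in the large-$N$ limit, for every positive mass. It holds for latitude bands as well as caps, and at fixed geometry the error is $O(N^{-\alpha})$ for every $\alpha<1$. It also persists for gaps of width $\delta=N^{-\beta}$ with any $\beta<1$. For $\beta>\frac12$ such a gap is much narrower than the thickness that coherent states assign to each of its edges \cite{KS}. As far as mutual information is concerned, the anti-diagonal prescription resolves latitude down to the UV cutoff.

The proof also explains why the uneven distribution of matrix elements noted in \cite{SG} leaves no trace. The number of elements near a given latitude is set by the largest $|m|$ whose chain reaches it, and that value is of order $N$. By (\ref{tail}), sectors with $|m|>(N/n)\ln^2n$ carry a negligible share of the mutual information. All the other sectors reach every latitude under consideration.

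Several questions remain. We have not settled the endpoint $\alpha=1$. Our optimality statement concerns bounds valid for all assignments (\ref{adm}), so a particular assignment may converge faster, as the data of \cite{SG} suggest. Our constants depend on $\xi_0$, which leaves out caps that shrink to a pole as $N$ grows. Lastly, the argument relies on the state being Gaussian. It does not decide whether interactions alone can produce the modified mutual information seen at strong coupling \cite{KR}.

\appendix

\section{Convergence near the poles}\label{poles}

We show that, for small $hE$, the lattice and continuum Weyl functions of a polar piece agree within $1+O(hE+h\ln^6N)$. By symmetry we may consider the north pole and take $m\ge0$. Put $L=\ln^2N$.

Suppose first that $E>L$. Divide the part of the piece beyond $\xi_0/4$ into cells. By (\ref{lumped}), the two versions of these cells agree within $1+O(hE)$. By lemma \ref{damp}, the rest of the piece affects the Weyl function by a relative amount at most $C(1+hL)^{-cN}\le Ch$.

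Now suppose that $E\le L$. We use the explicit solutions of $(K+s)f=0$, which are Legendre functions and dual Hahn polynomials. In the continuum, put $f=[\xi(1-\xi)]^{m/2}g$. On the lattice, number the sites by $j=i-1=0,\dots,M$, where $M=N-m-1$, and put $f_j=c_{j+1}\cdots c_{j+m}\,g_j$. Both equations become $\mathcal Dg=[m(m+1)+\mu^2+s]g$, with
\begin{align*}
\mathcal Dg&=\xi(1-\xi)g''+(m+1)(1-2\xi)g',\\
(\mathcal Dg)_j&=(j+m+1)(M-j)(g_{j+1}-g_j)+j(N-j)(g_{j-1}-g_j),
\end{align*}
respectively. Let $e_k=\xi^k$ in the first case and $e_k=\binom jk/\binom Mk$ in the second. In both cases
\[
\mathcal De_k=k(k+m)\,e_{k-1}-k(k+2m+1)\,e_k .
\]
The regular solutions are therefore $g=\sum_kt_ke_k$, with the same positive coefficients:
\[
t_0=1,\qquad\frac{t_{k+1}}{t_k}=\frac{(k+m)(k+m+1)+\mu^2+s}{(k+1)(k+m+1)} .
\]
This ratio is at most $\frac32$ for $k\ge CL$. Hence, for $\xi\le\frac12$,
\[
\sum_kk^lt_k\xi^k\le CL^lg(\xi),\qquad l=1,2,3.
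\]
We also have the elementary bound
\[
0\le\Big(\frac jM\Big)^k-\binom jk\Big/\binom Mk\le\frac{k^2}j\Big(\frac jM\Big)^k ,
\]
where the ratio of binomial coefficients is read as zero for $k>j$. Apply it to $g_j$ and to
\[
M(g_{j+1}-g_j)=\sum_kk\,t_k\binom j{k-1}\Big/\binom{M-1}{k-1}.
\]
Let $\xi$ be the end of the polar piece, which is the midpoint of an edge $(j,j+1)$. Then $j\ge cN$ and $j/M=\xi+O(hL)$, so
\[
\frac{g_{j+1}}{g_j}=1+h\,\frac{g'(\xi)}{g(\xi)}+O(h^2L^3).
\]
Expanding the ratio $c_{j+m+1}/c_{j+1}$ of prefactors gives the same relation for $f$. The lattice Weyl function is thus
\[
\frac{2p}h\,\frac{f_{j+1}-f_j}{f_{j+1}+f_j}=\xi(1-\xi)\frac{f'(\xi)}{f(\xi)}+O(hL^3).
\]
The first term on the right is the continuum Weyl function. It is bounded below, since $f'/f\ge g'/g\ge\min(1,\mu^2)$. The relative error is therefore $O(h\ln^6N)$.

\section{Duality}\label{dual}

We prove (\ref{haag}), where $Y$ is the complement of $A$. The form $\sigma$ identifies $\cH$ with its dual. Because
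\[
\begin{pmatrix}\Omega^{-1}&u\\u&\Omega\end{pmatrix}^{-1}
=\frac1{1-u^2}\begin{pmatrix}\Omega&-u\\-u&\Omega^{-1}\end{pmatrix},
\]
the dual form of $Q_u$ is $Q_u/(1-u^2)$ under this identification. The usual dual formula for the distance to a subspace then gives (\ref{haag}), with $\cH_Y$ replaced by the $\sigma$-annihilator of $\cH_A$. It remains to show that this annihilator is $\cH_Y$. This is Araki's duality for the free field \cite{Araki64}, which we check for our chains.

Clearly $\cH_Y$ annihilates $\cH_A$. Conversely, suppose that $F$ does. Multiplication by a smooth cutoff that is constant near the ends of the chain is bounded on $L^2(\rho)$ and on the form domain. By interpolation and duality it is bounded on $\cH$.

Use a partition of unity to split $F$ into a part supported inside $A$, a part supported inside $Y$, and parts supported near the continuum cuts on the boundary of $A$. Lattice cuts need no separate part, since they have a massless neighbourhood. The first part annihilates all of $\cH$, so it vanishes. The second part is a limit of test pairs in $Y$, as one sees by approximating it in $\cH$ and multiplying by a cutoff.

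Near a continuum cut, interpolation also shows that the norm of $\cH$ is equivalent to that of $H^{-1/2}(\mathbb R)\oplus H^{1/2}(\mathbb R)$. The corresponding part of $F$ vanishes as a distribution on the $A$ side. Translating it slightly into $Y$ and mollifying approximates it by test pairs in $Y$. Hence $F\in\cH_Y$.

\end{document}
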